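# Model-Free Determination of the Interspecies Scattering Length in Dipolar Quantum Mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the interspecies scattering length of a dipolar mixture, such as erbium-dysprosium, follows from a ratio of three center-of-mass velocities, with no input of atom numbers, density profiles, trap frequencies or intraspecies interactions. The method rests on a force identity that holds in every many-body state, and it uses the smallest possible number of field orientations. We also derive the leading corrections from the finite measurement time and from two-body correlations.

---

Gases of strongly magnetic atoms have become a standard setting for studying the competition between contact and dipole-dipole interactions [1]. Trautmann *et al.* extended this setting to heteronuclear mixtures by bringing Er and Dy to joint degeneracy [2]. Interspecies Feshbach resonances have since been located [3], and binary condensates of two Dy isotopes have been produced [4,5]. The phase diagrams of all these systems depend on the interspecies scattering length $a_{12}$, which has to be measured.

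Reference [2] detected the Er-Dy interaction through the center-of-mass (COM) motion of one cloud after removal of the other, and proposed extracting $a_{12}$ with the help of simulations. Politi *et al.* carried out this program [6]. Their extended Gross-Pitaevskii fit requires both atom numbers, the trap parameters, the Er scattering length and an assumed Dy scattering length. It gives $a_{12}=110^{+240}_{-70}\,a_0$ for $^{166}$Er-$^{164}$Dy, and we know of no later determination. Slowly rotating the field does not isolate the dipolar force, because the clouds change shape as they follow it [6].

For a single species, the known dipolar coupling has long served as a reference for the contact coupling. Griesmaier *et al.* compared expansion velocities for two polarizations [7], and Giovanazzi *et al.* proposed comparing mode frequencies [8]. We borrow this idea of a ratio measurement. Those methods, however, rely on the parabolic Thomas-Fermi solution, which does not describe two displaced clouds that deform each other.

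In this Letter we remove the need for a model of the clouds. Let $x,y,z$ be the trap axes, with gravity and the initial field along $z$. The mixture is released, and after a short time $\tau$ one species is removed. The other has then acquired a vertical velocity $v_0$ from the interspecies force. In a second run, the field is tilted at release by $54.7^\circ$ toward $\mathbf u=(\hat{\mathbf x}+\hat{\mathbf y})/\sqrt2$, and the acquired velocity has components $v_z$ and $v_u$. We show that, for short $\tau$ and in the usual pseudopotential description,

$$
\frac{a_{12}}{a_d}=\frac{2v_z}{v_0-v_z+3v_u/\sqrt2}. \tag{1}
$$

Here $a_d=\mu_0\mu_1\mu_2m_r/(6\pi\hbar^2)$ is fixed by the magnetic moments $\mu_i$ and the reduced mass $m_r$. For Er-Dy, $a_d\approx93\,a_0$. Our work is theoretical and provides no new measured value.

We first derive the force identity. For dipoles polarized along the unit vector $\mathbf e$, the interspecies pseudopotential [9] has the Fourier transform

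$$
\tilde U_{\mathbf e}(\mathbf k)=\eta(k)\left\{g+g_d\left[3(\hat{\mathbf k}\cdot\mathbf e)^2-1\right]\right\}. \tag{2}
$$

Here $g_d=2\pi\hbar^2a_d/m_r$, and $\eta=e^{-k^2/\Lambda^2}$ is a cutoff. In the Born approximation $g=2\pi\hbar^2a_{12}/m_r$; we go to the next order below. The field magnitude is fixed, so $g$ does not depend on $\mathbf e$.

Let $\mathbf x_\alpha$ and $\mathbf y_\beta$ be the positions of the atoms of species 1 and 2. For an arbitrary pure or mixed state, define the pair distribution

$$
\rho(\mathbf r)=\Big\langle N_1^{-1}\sum_{\alpha,\beta}\delta(\mathbf r-\mathbf x_\alpha+\mathbf y_\beta)\Big\rangle .
$$

Intraspecies forces cancel in the COM motion. Apart from external fields, the COM of species 1 is therefore driven only by the force per atom $\mathbf F(\mathbf e)=-\int\rho\,\nabla U_{\mathbf e}\,d^3r$. Inserting Eq. (2) gives, with repeated indices summed,

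$$
F_j(\mathbf e)=(g-g_d)X_j+3g_d\,T_{jab}\,e_ae_b, \tag{3}
$$

$$
T_{jab}=\int\frac{d^3k}{(2\pi)^3}\,\eta(k)\,\frac{i\,k_jk_ak_b}{k^2}\,\tilde\rho(\mathbf k),\qquad X_j=T_{jaa}. \tag{4}
$$

The real tensor $T$ carries all information about the state. It is *totally symmetric*, as is familiar for field gradients in magnetostatics, and the contact force is proportional to its *trace*. Changing $\mathbf e$ at fixed $\rho$ thus measures the very overlap integral that multiplies $g$. We have assumed nothing about statistics, temperature, miscibility or correlations. Since Eq. (3) is linear in $\rho$, it also holds for averages over time and over shots with fluctuating atom numbers.

Consider the geometry of Refs. [2,6], in which the shot-averaged state is symmetric under $x\to-x$ and under $y\to-y$. The only independent components of $T$ are then $T_{zzz}$, $T_{zxx}$ and $T_{zyy}$. Write $X=X_z$ and $S=T_{zxx}+T_{zyy}$, so that $T_{zzz}=X-S$. Let $F_0=F_z(\hat{\mathbf z})$, and let $F_z$ and $F_u$ be the force components for $\mathbf e=\mathbf u\sin\theta+\hat{\mathbf z}\cos\theta$, with $0<\theta<\pi/2$. Equation (3) becomes

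$$
\begin{aligned}
F_0&=(g+2g_d)X-3g_dS,\\
F_0-F_z&=3g_d\left(X-\tfrac32S\right)\sin^2\theta,\\
F_u&=3g_dS\sin\theta\cos\theta .
\end{aligned} \tag{5}
$$

Eliminating $S$, we obtain

$$
\begin{aligned}
(g+2g_d)X&=F_0+\frac{F_u}{\sin\theta\cos\theta},\\
g_dX&=\frac{F_0-F_z}{3\sin^2\theta}+\frac{F_u}{2\sin\theta\cos\theta}.
\end{aligned} \tag{6}
$$

The quotient determines $g/g_d$, including its sign, whenever $X\neq0$. The differential gravitational sag generically provides a nonzero $X$, and the second line lets one verify this from the data. At the magic angle $\cos^2\theta=1/3$ [10], Eq. (6) reduces to

$$
F_z=gX,\qquad F_0-F_z+3F_u/\sqrt2=2g_dX,
$$

which is Eq. (1) with forces in place of velocities. The imaging beam of Ref. [2] is horizontal and at $45^\circ$ to the trap axes. Its image plane can thus be taken to contain $\hat{\mathbf z}$ and $\mathbf u$, and one camera records all three quantities.

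Without any symmetry, four orientations suffice. Denote by $\mathbf F^x,\mathbf F^y,\mathbf F^z,\mathbf F^d$ the forces for $\mathbf e=\hat{\mathbf x},\hat{\mathbf y},\hat{\mathbf z}$ and $(\hat{\mathbf x}+\hat{\mathbf z})/\sqrt2$. Equation (3) gives

$$
\Sigma\equiv F^x_z+F^y_z+F^z_z=3gX_z .
$$

It also gives $F^d_x=\frac12(F^x_x+F^z_x)+3g_dT_{xxz}$ and $F^x_z=(g-g_d)X_z+3g_dT_{zxx}$. Because $T_{xxz}=T_{zxx}$,

$$
\Gamma\equiv F^x_z-F^d_x+\tfrac12(F^x_x+F^z_x)=(g-g_d)X_z .
$$

For every state with $X_z\neq0$, therefore,

$$
\frac{g}{g_d}=\frac{\Sigma}{\Sigma-3\Gamma}. \tag{7}
$$

These numbers of orientations cannot be lowered. To show this, it is enough to consider uncorrelated smooth clouds and $\eta=1$. *For any three distinct field axes there are at most three exceptional couplings, such that forces obtained at one nonexceptional coupling $g$ are reproduced at any other, $g'$, by different clouds with the same atom numbers. For mirror-symmetric clouds, the same holds for any single axis.*

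The proof has two steps. First, every symmetric tensor $T$ is realized by some pair of clouds. Take cloud 2 to be an isotropic Gaussian at the origin and cloud 1 an isotropic Gaussian at $\mathbf s$. Then $\tilde\rho=N_2e^{-b^2k^2}e^{-i\mathbf k\cdot\mathbf s}$ for some $b>0$. A linear functional on symmetric tensors corresponds to a cubic form $p(\mathbf k)$. If it annihilates $T(\mathbf s)$ for all $\mathbf s$, the Fourier transform of $p(\mathbf k)e^{-b^2k^2}/k^2$ vanishes, so $p=0$. The $T(\mathbf s)$ therefore span all symmetric tensors.

Since $T(-\mathbf s)=-T(\mathbf s)$, every tensor is a finite combination of them with positive weights. Choosing cloud 1 as the corresponding normalized sum of Gaussians realizes $T$ up to a positive factor. Dilating both clouds by $\lambda$ multiplies $T$ by $\lambda^{-4}$, which removes that factor. If $T$ is mirror symmetric, we may also average cloud 1 over the reflections.

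Second, for nonexceptional $g$, the range of the linear map from $T$ to the measured forces does not depend on $g$. There are three cases.

(i) Let the axes $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be noncoplanar. At $g=g_d$ the data are equivalent to the contractions $T(\mathbf e_b,\mathbf e_a,\mathbf e_a)$, which are nine of the ten independent components of $T$ in this basis. The map is then onto $\mathbb R^9$, and one of its $9\times9$ minors is nonzero. The $g$-dependent part of the map has rank at most three, so this minor is a nonzero polynomial in $g$ of degree at most three. Away from its roots the map is onto.

(ii) Let the axes be coplanar, and call their plane $xz$. The three matrices $\mathbf e\mathbf e^{\mathsf T}$ span the symmetric $2\times2$ matrices. The data are thus equivalent to $M_{j,ab}=(g-g_d)X_j\delta_{ab}+3g_dT_{jab}$ with $a,b\in\{x,z\}$. Use $X_j$ instead of $T_{jyy}$ as free variables. The $M_{y,ab}$ are matched by choosing $T_{yab}$. For $g\ne g_d$, the values $M_{x,xz}$, $M_{z,xx}$ and $M_{z,zz}$ are matched in turn by $T_{xxz}$, $X_z$ and $T_{zzz}$. Exchanging $x$ and $z$ matches the rest, so the map is again onto.

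(iii) For mirror-symmetric clouds and one axis, $F_x=6g_dT_{zxx}e_xe_z$ and $F_y=6g_dT_{zyy}e_ye_z$ contain neither $g$ nor $T_{zzz}$. The component $F_z$ contains $T_{zzz}$ with coefficient $g-g_d+3g_de_z^2$. It can take any value unless this coefficient vanishes, which completes the proof.

In particular, the force measured in Ref. [2] cannot yield $a_{12}$ without further information about the clouds. Neither can slow rotations, since each orientation then has its own $T$.

We now turn to the measurement. At $t=0$ the trap is switched off, and the field is either left along $z$ or turned to $\mathbf e$. Species 2 is removed at $t=\tau$. By Ehrenfest's theorem, the whole cloud of species 1 acquires the velocity $\mathbf v=m_1^{-1}\int_0^\tau\mathbf F\,dt$. Subtracting a run with the same field sequence but removal at $t=0$ eliminates gravity, uniform field gradients and the initial position. The remaining displacement after a time of flight (TOF) is $m_1^{-1}\int_0^\tau(t_{\rm TOF}-t)\mathbf F\,dt$. This is again linear in $\rho$, so displacements may replace the velocities in Eq. (1).

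The clouds need not remain static during $\tau$. Only the *difference* between their evolutions in the two runs causes an error. To quantify it, let $H_{\mathbf e}$ be the full many-body Hamiltonian in the freely falling frame, with intraspecies potentials also of the form (2). Define

$$
W=H_{\mathbf e}-H_{\hat{\mathbf z}},\qquad \mathbf G=-N_1^{-1}\sum_{\alpha,\beta}\nabla U_{\mathbf e}(\mathbf x_\alpha-\mathbf y_\beta).
$$

Let $\bar{\mathbf F}(\mathbf e)$ be the force (3) evaluated with the time-averaged $\rho$ of the *untilted* run. This $\rho$ retains the mirror symmetries, so $\bar{\mathbf F}$ obeys Eqs. (5)–(7) exactly. *For any initial state with finite momentum moments, and at fixed cutoff,*

$$
m_1\mathbf v(\mathbf e)=\tau\bar{\mathbf F}(\mathbf e)-\frac{\tau^3}{6}\sum_\nu\frac{\big\langle(\nabla_\nu W\cdot\nabla_\nu)\mathbf G\big\rangle_{t=0}}{m_\nu}+O(\tau^4), \tag{8}
$$

*where $\nu$ runs over all atoms.*

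To prove this, let $\mathbf f(t)$ be the difference between the expectation values of $\mathbf G$ under $H_{\mathbf e}$ and under $H_{\hat{\mathbf z}}$. Then $m_1\mathbf v-\tau\bar{\mathbf F}=\int_0^\tau\mathbf f\,dt$. The potentials are smooth with bounded derivatives, so $\mathbf f$ is smooth. We have $\mathbf f(0)=0$. Since $W$ commutes with $\mathbf G$, also $\dot{\mathbf f}(0)=0$. Finally,

$$
\ddot{\mathbf f}(0)=-\hbar^{-2}\big\langle[W,[H_{\hat{\mathbf z}},\mathbf G]]\big\rangle=-\sum_\nu m_\nu^{-1}\big\langle(\nabla_\nu W\cdot\nabla_\nu)\mathbf G\big\rangle ,
$$

and Taylor's theorem gives Eq. (8). The right-hand side of Eq. (1) thus equals $g/g_d+O(\tau^2)$.

The cubic term has two kinds of contributions. Those in which $W$ and $\mathbf G$ involve different pairs describe the onset of magnetostriction. For clouds of density $n$ and size $\ell$, their relative size is of order $g_dn\tau^2/(m\ell^2)$. In a Thomas-Fermi condensate with trap frequency $\omega$ and comparable contact and dipolar couplings, this is of order $(\omega\tau)^2$.

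The contributions involving the same pair twice grow with $\Lambda$. They describe the readjustment of short-range correlations, which is known to be a two-body process shortly after an interaction quench [11]. We now sum them to second order in the interspecies potential. This also replaces the bare coupling $g$ by the physical scattering length.

Consider the relative motion of one Er-Dy pair, with $H_0=p^2/2m_r$ and $\epsilon_k=\hbar^2k^2/2m_r$. For condensates at rest, the initial wave function is $\psi(0)=\phi+O(U)$. Here $\phi$ is real and varies on the scale $\ell$, while the $O(U)$ part contains the initial correlations. We assume $a_{12},a_d\ll\Lambda^{-1}\ll\sqrt{\hbar t/m_r}\ll\ell$. First-order perturbation theory gives

$$
\psi_{\mathbf e}(t)=e^{-iH_0t/\hbar}\psi(0)-\frac{1-e^{-iH_0t/\hbar}}{H_0}\,U_{\mathbf e}\phi . \tag{9}
$$

In the last term we neglected the free evolution of $\phi$, whose relative effect is of order $\hbar t/(m_r\ell^2)$.

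The first term of Eq. (9) does not depend on $\mathbf e$. Its force therefore obeys Eq. (3) exactly, whatever the initial correlations. Because $\phi$ is real, the cross term adds the force

$$
2\langle\phi|(\nabla U_{\mathbf e})\,C\,U_{\mathbf e}|\phi\rangle=\langle\phi|[\nabla,U_{\mathbf e}CU_{\mathbf e}]|\phi\rangle,\qquad C=\frac{1-\cos(H_0t/\hbar)}{H_0},
$$

where we used $[\nabla,C]=0$. This is the force of an additional interaction $-U_{\mathbf e}CU_{\mathbf e}$. Between momenta $q,q'\lesssim1/\ell$, its matrix element is

$$
-\int\frac{d^3k}{(2\pi)^3}\,\tilde U_{\mathbf e}(\mathbf k-\mathbf q')\,C(k)\,\tilde U_{\mathbf e}(\mathbf k-\mathbf q).
$$

The product of the two potentials equals $\tilde U_{\mathbf e}(\mathbf k)^2$, plus a term odd in $\mathbf k$, plus a remainder bounded by a constant times $(g^2+g_d^2)(q^2+q'^2)/k^2$. The odd term integrates to zero. The remainder is integrable against $C$, and is smaller than the time-dependent term found below by a factor of order $\hbar t/(m_r\ell^2)$.

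The angular average of $\tilde U_{\mathbf e}^2$ is $\eta^2(g^2+\frac45g_d^2)$ for every $\mathbf e$. The additional interaction is thus a contact interaction that is the same for all orientations. It replaces $g$ in Eq. (3) by

$$
g(t)=g-\left(g^2+\tfrac45g_d^2\right)\int\frac{d^3k}{(2\pi)^3}\,\eta^2\,\frac{1-\cos(\epsilon_kt/\hbar)}{\epsilon_k}. \tag{10}
$$

To the same order, the Born series for the zero-energy $s$-wave amplitude reads

$$
\frac{2\pi\hbar^2a_{12}}{m_r}=g-\left(g^2+\tfrac45g_d^2\right)\int\frac{d^3k}{(2\pi)^3}\,\frac{\eta^2}{\epsilon_k}.
$$

The cutoff-dependent terms cancel, and what remains is the Fresnel integral

$$
\int\frac{d^3k}{(2\pi)^3}\,\frac{\cos(\epsilon_kt/\hbar)}{\epsilon_k}=\frac{m_r}{2\pi\hbar^2}\sqrt{\frac{m_r}{\pi\hbar t}} .
$$

Averaging over $0<t<\tau$, we obtain the corrected form of Eq. (1),

$$
\frac{2v_z\,a_d}{v_0-v_z+3v_u/\sqrt2}=a_{12}+2\left(a_{12}^2+\tfrac45a_d^2\right)\sqrt{\frac{m_r}{\pi\hbar\tau}} . \tag{11}
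$$

The same shift applies to Eqs. (6) and (7). It contains no property of the clouds, so it can be subtracted without any calibration.

Equation (11) omits the influence of other atoms on the colliding pair. Power counting suggests that these terms are smaller than the last term by a factor $\mu\tau/\hbar$, where $\mu$ is the chemical potential. We have not computed their coefficient. Like the magnetostriction term, they vanish with the density at fixed $\tau$.

To estimate the sensitivity, suppose that the three displacements have independent errors $\sigma$, and let $\Delta_z$ be the displacement corresponding to $v_z$. With $\chi=a_{12}/a_d$, error propagation in Eq. (1) gives

$$
\frac{\delta a_{12}}{|a_{12}|}=\frac{\sigma}{2|\Delta_z|}\sqrt{(2+\chi)^2+\tfrac{11}{2}\chi^2}. \tag{12}
$$

As illustrative inputs we take $a_{12}=110\,a_0$, $\omega=2\pi\times150$ Hz, an in-trap interaction shift of $1\,\mu$m, $\tau=200\,\mu$s and $t_{\rm TOF}=25$ ms. The untilted displacement is then $4.4\,\mu$m. For round clouds at small separation $S=2X/5$, and Eq. (5) gives $\Delta_z\approx2.7\,\mu$m. Table I lists the resulting contributions. They point to an uncertainty of order $10\,a_0$, compared with the interval of several hundred $a_0$ in Ref. [6].

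**TABLE I.** Projected contributions to the inferred $a_{12}$ for the inputs in the text. These are estimates, not data.

| Contribution | Size | Basis |
|---|---|---|
| Position noise, assuming $\sigma=0.1\,\mu$m | $\pm9\,a_0$ | Eq. (12) |
| Two-body transient (subtractable) | $+2.9\,a_0$ | Eq. (11) |
| Magnetostriction | of order $4\,a_0$ | size of the cubic term in Eq. (8) |
| Many-body correlations, for $\mu\tau/\hbar\sim1$ | a few $a_0$ | power counting only |

The main technical demand is speed. Both the rotation and the removal should take a small fraction of $\tau$, whereas Refs. [2,6] used millisecond removal pulses. The Larmor frequency at 2 G exceeds 3 MHz, so the spins follow even a $20\,\mu$s rotation adiabatically. Rotation at 1 kHz, or about $150\,\mu$s for the required angle, has already been demonstrated with Dy [12]. Such a ramp can also be used at leading order. Equation (3) is linear in $e_ae_b$, so one only replaces $\sin^2\theta$ and $\sin\theta\cos\theta$ in Eq. (6) by their time averages. The correction in Eq. (11), however, is specific to a sudden rotation. Repeating the measurement at several angles tests the method, since Eq. (6) must return the same ratio each time.

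In conclusion, the interspecies force first observed in Er-Dy mixtures determines the ratio of contact to dipolar coupling without a model of the clouds. Two field orientations are necessary and sufficient in the usual trap geometry, and four in general. The underlying identity is independent of quantum statistics. It therefore applies to all Er-Dy isotope combinations, including the Bose-Fermi mixture of Ref. [2], and to mixtures of Dy isotopes.

---

[1] L. Chomaz, I. Ferrier-Barbut, F. Ferlaino, B. Laburthe-Tolra, B. L. Lev, and T. Pfau, Rep. Prog. Phys. **86**, 026401 (2023).

[2] A. Trautmann, P. Ilzhöfer, G. Durastante, C. Politi, M. Sohmen, M. J. Mark, and F. Ferlaino, Phys. Rev. Lett. **121**, 213601 (2018); arXiv:1807.07555.

[3] G. Durastante *et al.*, Phys. Rev. A **102**, 033330 (2020).

[4] M. Duerbeck *et al.*, arXiv:2606.23528.

[5] S. Nie *et al.*, arXiv:2606.26606.

[6] C. Politi, A. Trautmann, P. Ilzhöfer, G. Durastante, M. J. Mark, M. Modugno, and F. Ferlaino, Phys. Rev. A **105**, 023304 (2022). We quote the interval given in the preprint, arXiv:2110.09980.

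[7] A. Griesmaier, J. Stuhler, T. Koch, M. Fattori, T. Pfau, and S. Giovanazzi, Phys. Rev. Lett. **97**, 250402 (2006).

[8] S. Giovanazzi, L. Santos, and T. Pfau, Phys. Rev. A **75**, 015604 (2007).

[9] S. Yi and L. You, Phys. Rev. A **61**, 041604(R) (2000).

[10] S. Giovanazzi, A. Görlitz, and T. Pfau, Phys. Rev. Lett. **89**, 130401 (2002).

[11] S. S. Natu and E. J. Mueller, arXiv:1207.4509; J. P. Corson and J. L. Bohn, arXiv:1409.0524.

[12] Y. Tang, W. Kao, K.-Y. Li, and B. L. Lev, Phys. Rev. Lett. **120**, 230401 (2018).
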